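\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}

\title[Singular points in semilinear obstacle problems]{Singular free boundary points for semilinear problems\\ with oscillating nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers for the one-phase problem $\Delta u=f(u)$, where $f$ may oscillate between different powers at every scale. No flatness is assumed, and no Weiss monotonicity formula is available.

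In the plane we prove that every free boundary point is regular, or is an isolated zero of $u$, or has only two-sided one-dimensional blow-ups. In particular, Caffarelli's alternative holds for the whole class. If $f$ is nonincreasing and unbounded, as in the logarithmic obstacle problem, then planar minimizers have no singular points at all. In every dimension we show that the free boundary is rectifiable, and we estimate the singular set. For the logarithmic obstacle problem its top stratum is empty.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the singular points of the free boundary in the one-phase problem
\begin{equation}\label{e:pde}
\Delta u=f(u)\ \text{ in }\{u>0\},\qquad u=|\nabla u|=0\ \text{ on }\partial\{u>0\},
\end{equation}
when $f$ is not homogeneous. A first model is the logarithmic obstacle problem of \cite{QS},
\begin{equation}\label{e:log}
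f(t)=2-\log t .
\end{equation}
Two others, with $\alpha\neq0$ small, are
\begin{equation}\label{e:osc}
f(t)=t^{\gamma}e^{\alpha\sin(\log t)}\quad(-1<\gamma<1),
\qquad\qquad f(t)=t^{\alpha\sin(\log(2-\log t))}.
\end{equation}
The first function in \eqref{e:osc} does not approach a power along any sequence of scales. The second crosses infinitely often between the singular and the degenerate range.

Allen, Kriventsov and Shahgholian \cite{AKS} proved, for a class of nonlinearities containing these, that flat free boundaries are regular. This leaves the other half of the regularity problem, which is to decide which points are flat.

For powers much is known. In the obstacle problem, Caffarelli \cite{C77,C98} showed that a free boundary point is regular unless the contact set has density zero there, and Sakai \cite{Sa} described the planar singularities. For $f=t^\gamma$ with $-1<\gamma<0$, planar minimizers have no singular points \cite{AP}. This was recently extended to three dimensions for $\gamma\le-1/3$ in \cite{FR}, while for $\gamma<0$ close to zero the radial cone is a singular minimizer in $\R^3$ \cite{SY}. The problem \eqref{e:log}, whose blow-ups solve the classical obstacle problem, is studied in \cite{DZ}, and its singular points in \cite{DTZ}. We also mention \cite{So}, where the exponent depends on $x$, and \cite{DNY}, on singular sets in quasilinear Bernoulli problems.

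The theory for powers rests either on the convexity of global solutions or on the homogeneity of blow-ups, which is now usually deduced from a formula of Weiss type \cite{We}. For \eqref{e:osc} the usual convexity argument fails, since $f$ is not concave. For the first example even the limiting equations are not scale invariant. The logarithmic cutoff, which classifies stable solutions with bounded gradient in the plane, does not apply either, because global solutions of \eqref{e:pde} grow faster than linearly. In the plane we replace these tools by a count of the nodal domains of $u-u(\cdot-\tau e)$, carried out over many scales at once.

\subsection{Assumptions on the nonlinearity}

Fix $-1<\gamma_1\le\gamma_2<1$. We write $f\in\cF$ if $f$ is positive and locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{e:class}
\gamma_1\le \frac{tf'(t)}{f(t)}\le\gamma_2\qquad\text{for a.e. }t>0 .
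\end{equation}
This is the derivative condition of \cite{AKS}, and it implies the assumptions (A1--4) made there. Our local results depend only on the values of $f$ near zero, so the examples above may be continued by a power for larger $t$.

Let $F(t)=\int_0^tf$. A \emph{minimizer} in an open set $\Omega\subset\R^n$, $n\ge2$, is a locally bounded nonnegative function $u\in W^{1,2}_{\rm loc}(\Omega)$ which minimizes
\[
J(u)=\int \tfrac12|\nabla u|^2+F(u)
\]
among nonnegative functions that agree with it outside a compact set. Let $h$ be the solution of $h'=\sqrt{2F(h)}$, $h(0)=0$, which is positive for $t>0$, and put $h=0$ for $t<0$. For a unit vector $e$ we call $h(x\cdot e)$ a \emph{half-space solution} and $h(|x\cdot e|)$ a \emph{wedge}.

The natural rescalings are
\[
u_{x,r}(y)=\frac{u(x+ry)}{h(r)},\qquad f_r(t)=\frac{r^2}{h(r)}f(h(r)t),\qquad h_r(t)=\frac{h(rt)}{h(r)} .
\]
Their limits along sequences $r\to0$ are called \emph{blow-ups}. A blow-up of $u$ is a minimizer for the corresponding blow-up of $f$, and the words half-space solution and wedge then refer to that nonlinearity. We say that $f$ is \emph{slowly varying} if all its blow-ups are constant. Some of our results use the following hypothesis.
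\begin{enumerate}
\item[(H)] Either $f$ itself, or one of its blow-ups, is nonincreasing and unbounded.
\end{enumerate}
This holds whenever $\gamma_2<0$, and it holds for \eqref{e:log}. It also holds for the second function in \eqref{e:osc}, which has negative powers among its blow-ups.

\subsection{Main results}

Write $\Gamma(u)=\Omega\cap\partial\{u>0\}$. A point of $\Gamma(u)$ is \emph{regular} if the flatness theorem of \cite{AKS} applies in a ball around it (see Definition \ref{d:reg}). The remaining points form the relatively closed set $\Sing(u)$. A \emph{wedge point} is a point at which every blow-up is a wedge.

\begin{theorem}\label{t:tri}
Let $n=2$, let $f\in\cF$, and let $u$ be a minimizer. At each $x_0\in\Gamma(u)$ exactly one of the following holds.
\begin{enumerate}
\item[(i)] The point $x_0$ is regular. Near $x_0$ the free boundary is a $C^1$ curve, and a $C^\infty$ curve if $\gamma_1>-1/3$.
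\item[(ii)] The point $x_0$ is an isolated zero of $u$.
\item[(iii)] The point $x_0$ is a wedge point.
\end{enumerate}
In particular, $x_0$ is regular unless $\{u=0\}$ has Lebesgue density zero at $x_0$.
\end{theorem}

All three cases occur in the classical obstacle problem. Under (H) the last two disappear.

\begin{theorem}\label{t:full}
Let $n=2$ and let $f\in\cF$ satisfy {\rm(H)}. Then minimizers have no singular points. If $\gamma_2<0$, every nonzero minimizer in $\R^2$ is a translate of a half-space solution.
\end{theorem}

Thus a monotone unbounded perturbation of the planar obstacle problem removes all singularities, however slowly it diverges. The theorem fails for $f\equiv1$, and by \cite{SY} it fails for $n\ge3$. In higher dimensions we prove the following.

\begin{theorem}\label{t:high}
Let $n\ge2$, let $f\in\cF$, and let $u$ be a minimizer.
\begin{enumerate}
\item[(a)] $\Gamma(u)$ is $(n-1)$-rectifiable and has locally finite $\cH^{n-1}$ measure. At $\cH^{n-1}$-a.e.\ point it is either regular or a wedge point.
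\item[(b)] If {\rm(H)} holds, there are no wedge points, and so $\cH^{n-1}(\Sing(u))=0$.
\item[(c)] If $\gamma_2<0$, then $\dim_{\cH}\Sing(u)\le n-1-\beta$ for some $\beta=\beta(n,\gamma_1,\gamma_2)>0$.
\item[(d)] If $f$ is nonincreasing, unbounded and slowly varying, then every blow-up at a singular point is a quadratic form of rank at least two, and $\dim_{\cH}\Sing(u)\le n-2$.
\end{enumerate}
\end{theorem}

Part (d) applies to \eqref{e:log}. In the classical obstacle problem, by contrast, the singular set may be a whole hyperplane. We do not claim that the bounds in (c) and (d) are optimal; for negative powers the better bound $n-3$ is known.

In Section \ref{s:prelim} we prove a local gradient bound with sharp leading term, in the spirit of Modica \cite{Mo}. In Section \ref{s:rect} it gives Theorem \ref{t:high}(a); for powers the measure estimate is due to Phillips \cite{Ph}. Section \ref{s:global} shows that the connected pieces of the contact set of a planar global minimizer are convex, as is familiar in the Bernoulli problem (compare \cite{CJK}). Section \ref{s:nodal} contains the nodal count and the proof of Theorem \ref{t:tri}. There we borrow from Cabr\'e and Chanillo \cite{CC} the idea of studying stable planar solutions through the nodal lines of their derivatives. In Section \ref{s:concave} we exclude wedges. That argument uses a second blow-up, as in Figalli and Serra \cite{FS}, and a linear quantity in the spirit of Monneau's formula \cite{Mn}.

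\section{Preliminaries}\label{s:prelim}

Unless stated otherwise, $c$ and $C$ are positive constants depending on $n,\gamma_1,\gamma_2$. Set $b=h''/h'$. From \eqref{e:class} and $h''=f(h)$ one gets (see also \cite[Section 2]{AKS})
\begin{equation}\label{e:h}
1+\gamma_1\le\frac{tf}{F}\le1+\gamma_2,\qquad \frac2{1-\gamma_1}\le\frac{th'}{h}\le\frac2{1-\gamma_2},\qquad c\le tb(t)\le C .
\end{equation}
The class $\cF$ is invariant under $f\mapsto f_r$, and $\{f\in\cF:h(1)=1\}$ is compact for locally uniform convergence in $(0,\infty)$.

Minimizers are $C^1$ by \cite[Section 2]{AKS}, so $\nabla u=0$ on $\{u=0\}$. In $\{u>0\}$ they solve $\Delta u=f(u)$ and belong to $W^{3,p}_{\rm loc}$ for every $p<\infty$. To a minimizer we attach the functions
\[
w=h^{-1}(u),\qquad Q=1-|\nabla w|^2,\qquad P=2F(u)-|\nabla u|^2,
\]
with $w=0$ on $\{u=0\}$. The function attached to $u_{x,r}$ is $w_{x,r}(y)=w(x+ry)/r$, and we omit $x$ when it is the origin. The equation becomes
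\begin{equation}\label{e:w}
\Delta w=b(w)\,Q\qquad\text{in }\{w>0\}.
\end{equation}

We will use the following result. (For $n=2$ one may add a dummy variable before applying it.)

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{AKS}}]\label{t:aks}
For each $\delta>0$ there is an $\epsilon>0$ with the following property. Let $f\in\cF$, $h(1)=1$, and let $u$ be a minimizer with
\begin{equation}\label{e:flat}
h(x\cdot e-\epsilon)\le u\le h(x\cdot e+\epsilon)\qquad\text{in }B_1 .
\end{equation}
Then $\partial_\nu u\ge0$ in $B_{1/2}$ for all unit vectors with $\nu\cdot e\ge\delta$, and $\Gamma(u)\cap B_{1/2}$ is a Lipschitz graph. If $\gamma_1>-1/3$, this graph is $C^\infty$.
\end{theorem}

\begin{definition}\label{d:reg}
Let $\epsilon_0$ correspond to $\delta=1/2$. A point $x_0\in\Gamma(u)$ is \emph{regular} if $x_0\in B_{r/2}(x)$ for some ball $B_r(x)\subset\Omega$ such that $u_{x,r}$ satisfies \eqref{e:flat} with $\epsilon=\epsilon_0$ and some $e$.
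\end{definition}

\begin{lemma}\label{l:grad}
If $u$ is a minimizer in a neighborhood of $\overline{B_R(x)}$, then
\[
|\nabla u(x)|\le\sqrt{2F(u(x))}+C\,\frac{u(x)}R .
\]
Consequently $|\nabla w(x)|\le1+Cw(x)/R$ if $u(x)>0$.
\end{lemma}

\begin{proof}
Since $R^2f\in\cF$, we may take the ball to be $B_1$. For $\sigma,\lambda>0$ let $G(t,\lambda)$ solve
\[
G_t=\lambda Y,\qquad Y=\sqrt{2F(t)+G},\qquad G(0,\lambda)=\sigma .
\]
Then $Y_t=f/Y+\lambda/2$, and therefore
\begin{equation}\label{e:G}
\lambda t\le2Y,\qquad \sigma+\tfrac14\lambda^2t^2\le G\le\sigma+\lambda tY .
\end{equation}
Differentiating in $\lambda$ gives $G_{t\lambda}=Y+\lambda G_\lambda/(2Y)$, so $G_\lambda\ge0$ and $(G_\lambda/Y)_t\le1$. A second differentiation gives $(G_{\lambda\lambda})_t\le t+\lambda G_{\lambda\lambda}/(2Y)$, and $t^2$ satisfies the reverse inequality. Hence
\begin{equation}\label{e:G2}
0\le G_\lambda\le tY,\qquad 0\le G_{t\lambda}\le2Y,\qquad G_{\lambda\lambda}\le t^2 .
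\end{equation}

Put $\lambda(x)=L/(1-|x|^2)$ with $L$ large. Then $|\nabla\lambda|\le2\lambda^2/L$ and $|\Delta\lambda|\le C\lambda^3/L^2$. We claim that
\[
\Phi:=|\nabla u|^2-2F(u)-G(u,\lambda(x))<0\quad\text{in }B_1
\]
for every $\sigma>0$. This is clear for large $\sigma$. Because $\nabla u$ is continuous and vanishes on $\{u=0\}$, \eqref{e:G} shows that for $\sigma\ge\sigma_0>0$ the sets $\{\Phi\ge0\}$ stay in one compact subset of $B_1\cap\{u>0\}$. So if the claim fails, then for the largest $\sigma$ at which it fails $\Phi$ has a zero maximum at a point of $B_1\cap\{u>0\}$.

At that point $|\nabla u|=Y$. With $\nu=\nabla u/Y$, the condition $\partial_\nu\Phi=0$ reads
\[
a:=u_{\nu\nu}-f=\tfrac12\lambda Y+\frac{G_\lambda\,\partial_\nu\lambda}{2Y},
\qquad\text{so}\qquad |a-\tfrac12\lambda Y|\le\frac{u\lambda^2}L\le\frac{2\lambda Y}{L}.
\]
Using $uf\le2F\le Y^2$, we find
\[
\Delta(|\nabla u|^2-2F(u))=2|D^2u|^2-2f^2\ge4fa+\frac{2n}{n-1}a^2
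\ge2f\lambda Y+\Big(\frac n{2(n-1)}-\frac CL\Big)\lambda^2Y^2 .
\]
On the other hand, by \eqref{e:G} and \eqref{e:G2},
\[
\Delta[G(u,\lambda)]\le G_{tt}Y^2+G_tf+\frac CL\lambda^2Y^2=2f\lambda Y+\Big(\frac12+\frac CL\Big)\lambda^2Y^2 .
\]
For large $L$ the continuous function $\Delta\Phi$ is thus positive at a maximum of $\Phi$, which is impossible. This proves the claim.

At the origin we obtain $|\nabla u|\le Y\le\sqrt{2F(u)+\sigma}+Lu$, and we let $\sigma\to0$. The bound for $w$ follows from $h(t)\le th'(t)$.
\end{proof}

We call a minimizer \emph{normalized} if $h(1)=1$, its domain contains $B_{R_0}$, and $0\in\Gamma(u)$. Here $R_0=R_0(n,\gamma_1,\gamma_2)$ is a large constant. Rescalings about free boundary points with small $r$ are normalized. By Lemma \ref{l:grad}, a normalized minimizer satisfies
\begin{equation}\label{e:lip}
|\nabla w|\le1+Cw/R_0\le2,\qquad |\nabla w_r|\le1+Cr\qquad\text{in }B_{10},\quad 0<r\le1 .
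\end{equation}
By \eqref{e:h}, \eqref{e:w} and \eqref{e:lip}, we have $\Delta w^2=2|\nabla w|^2+2wb(w)Q\ge c$ in $B_{10}\cap\{w>0\}$. The maximum principle then gives nondegeneracy: if $\overline{B_r(x)}$ is contained in a ball $B\subset B_{10}$, if $D$ is a union of components of $\{w>0\}\cap B$, and if $x\in\overline D$, then
\begin{equation}\label{e:nondeg}
\sup_{D\cap\partial B_r(x)}w\ge cr .
\end{equation}
For a minimizer in all of $\R^n$, Lemma \ref{l:grad} gives $|\nabla w|\le1$. In that case $w$ is subharmonic and \eqref{e:nondeg} holds in every ball.

These estimates yield the usual compactness. From a sequence of normalized minimizers we may extract a subsequence along which $f_j$ and $w_j$ converge locally uniformly, and $u_j\to v$ in $C^1_{\rm loc}$ and in $C^2_{\rm loc}(\{v>0\})$. The limit $v$ is a minimizer. By \eqref{e:nondeg} the free boundaries converge locally in Hausdorff distance, and $u_j$ vanishes for large $j$ on any compact subset of the interior of $\{v=0\}$. In particular, a point with a half-space blow-up is regular. By a diagonal argument, a blow-up at the origin of a blow-up of $u$ is again a blow-up of $u$.

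\section{Rectifiability of the free boundary}\label{s:rect}

\begin{lemma}\label{l:measure}
Let $u$ be normalized. Then $\mu=\Delta(w+w^2)$ is a nonnegative measure in $B_{10}$, which is comparable to $\cH^{n-1}$ on $\Gamma(u)\cap B_2$. Moreover,
\begin{equation}\label{e:measure}
\int_{B_2\cap\{w>0\}}\frac{|Q|}{w}\le C,\qquad |\{0<w<t\}\cap B_2|\le Ct,
\end{equation}
and $\Delta u=f(u)\chi_{\{u>0\}}$ in $B_2$ in the sense of distributions.
\end{lemma}

\begin{proof}
By \eqref{e:lip} we have $b(w)Q\ge-C/R_0$. Considering the two signs of $Q$ separately, we see that
\[
\Delta(w+w^2)=(1+2w)b(w)Q+2|\nabla w|^2\ge b(w)|Q|\qquad\text{in }\{w>0\}.
\]
A continuous nonnegative function which is subharmonic where positive is subharmonic. Thus $\mu\ge0$, and the Lipschitz bound gives $\mu(B_r(x))\le Cr^{n-1}$ for $x\in B_2$ and $r\le4$. This proves the first estimate.

Now let $x\in B_2\cap\overline{\{w>0\}}$, $r\le1$ and $w(x)\le c_1r$, with $c_1$ small. By \eqref{e:nondeg} and the Lipschitz bound, the mean of $w+w^2$ over $\partial B_r(x)$ exceeds its value at $x$ by $cr$. Hence for $0<\theta<1$
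\[
cr\le\int_0^r\frac{\mu(B_s(x))}{s^{n-1}}\,ds\le C\theta r+r(\theta r)^{1-n}\mu(B_r(x)).
\]
Taking $\theta$ small gives $\mu(B_r(x))\ge cr^{n-1}$. So $\mu$ is comparable to $\cH^{n-1}$ on $\Gamma(u)$. Also, an $r$-separated set of such points has at most $Cr^{1-n}$ elements, which gives the second estimate.

Finally, test the equation with $\zeta\min\{w/t,1\}$, where $0\le\zeta\in C_c^\infty(B_2)$. The term containing $\nabla w$ is at most $Ch'(t)\sup\zeta$ by \eqref{e:measure}, and it disappears as $t\to0$.
\end{proof}

The next proposition, together with Lemma \ref{l:measure}, proves Theorem \ref{t:high}(a).

\begin{proposition}\label{p:ae}
The set $\Gamma(u)$ is $(n-1)$-rectifiable. At $\cH^{n-1}$-a.e.\ $x\in\Gamma(u)$, the functions $w_{x,r}$ converge as $r\to0$ either to $(y\cdot\nu)_+$ or to $|y\cdot\nu|$, where $\nu$ is a unit normal to $\Gamma(u)$ at $x$.
\end{proposition}

\begin{proof}
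We may assume that $u$ is normalized and work in $B_1$. The finite measure $w^{-1}|Q|\chi_{\{w>0\}}dx$ vanishes on $\Gamma(u)$, so its $(n-1)$-density is zero at $\cH^{n-1}$-a.e.\ point of $\Gamma(u)$. At such a point every blow-up has $Q=0$. By \eqref{e:w} its function $w$ is harmonic with unit gradient where positive, and hence affine on each component of the positivity set. Therefore
\[
w=(y\cdot\nu)_++(-y\cdot\nu-a)_+\qquad\text{for some }\nu\text{ and some }a\in[0,\infty].
\]
If $a>0$, a further blow-up is a half-space solution and the point is regular. So a.e.\ singular point is a wedge point.

On the regular set the proposition now follows from Rademacher's theorem. At a wedge point every tangent measure of $\mu$ is a multiple of $\cH^{n-1}$ on a hyperplane. The restriction of $\mu$ to $\Sing(u)$ has the same densities and tangent measures as $\mu$ at almost all of its points. By the Marstrand--Mattila criterion \cite[Theorem 16.7]{Ma}, a measure with positive lower density, finite upper density and only flat tangent measures almost everywhere is rectifiable, and has a unique tangent plane almost everywhere. This completes the proof.
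\end{proof}

\section{Contact sets of global minimizers}\label{s:global}

For a global minimizer $w$ is subharmonic and $1$-Lipschitz, while its slope at a flat piece of free boundary must be one. Hopf's lemma turns this into a rigidity statement.

\begin{lemma}\label{l:half}
Let $v$ be a minimizer in $\R^n$, and let $D$ be a union of components of $\{v>0\}\cap B_\rho$. If $D\subset\{x_n>0\}$ and $0\in\partial D$, then $D=B_\rho^+$ and $v=h(x_n)$ in $\{x_n>0\}$.
\end{lemma}

\begin{proof}
The function $z=w\chi_D$ is $1$-Lipschitz and subharmonic in $B_\rho$, and vanishes for $x_n\le0$. The numbers $\theta(r)=\sup_{B_r^+}z/x_n\le1$ decrease to a limit $\theta$ as $r\to0$, and $\theta>0$ by \eqref{e:nondeg}.

Let $z_0$ be a limit of $z_j=z(r_j\,\cdot)/r_j$, with $r_j\to0$. The functions $\theta(r_j)x_n-z_j$ are nonnegative and superharmonic in $B_1^+$. If their limit were not zero, Hopf's barrier would bound them below by $c'x_n$ in $B_{1/2}^+$, with $c'>0$ independent of $j$. This would give $\theta(r_j/2)\le\theta(r_j)-c'$, which is false. So $z_0=\theta x_n$ in $B_1^+$, and passing to the limit in \eqref{e:w} gives $\theta=1$.

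Hopf's lemma applied to $x_n-z$ now shows that $z=x_n$ in $B_\rho^+$. By unique continuation, $v=h(x_n)$ on the component of $\{v>0,\ x_n>0\}$ containing $B_\rho^+$. By continuity this component is the whole half-space.
\end{proof}

\begin{proposition}\label{p:global}
Let $v$ be a minimizer in $\R^2$ with $0\in\Gamma(v)$, and put $K=\{v=0\}$. Suppose that $v$ is not a wedge and has no half-space blow-up at $0$. Then the only compact connected subset of $K$ containing $0$ is $\{0\}$.
\end{proposition}

\begin{proof}
We first show that if $K_0\subset K$ is compact and connected, then $K$ contains every segment with endpoints in $K_0$. Otherwise there is a segment $[x,y]$ which meets $K_0$ exactly at its endpoints and contains a point $z$ with $v(z)>0$. Points near $z$ on opposite sides of the segment lie in different components of $\R^2\setminus(K_0\cup[x,y])$. Indeed, if they did not, we would get a loop avoiding $K_0$ with different winding numbers about $x$ and $y$.

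One of these two components, say $U$, is bounded. The open set $D=U\cap\{v>0\}$ is bounded and nonempty, and $\partial D\subset K\cup[x,y]$. Take a supporting line of $D$ which is parallel to $[x,y]$ and does not contain it, and take an extreme point of its intersection with $\overline D$. By Lemma \ref{l:half}, $D$ contains a half-disc centered at that point. This contradicts its extremality.

It follows that the union $K_1$ of all compact connected subsets of $K$ containing $0$ is convex, and then also closed. By maximality, $\partial K_1\subset\Gamma(v)$.

Suppose that $K_1$ is one-dimensional. A relative interior point of $K_1$ is a limit of points of $\{v>0\}$ from both sides. Applying Lemma \ref{l:half} on each side shows that $v$ is a wedge, which is excluded.

Suppose that $K_1$ has interior. Let $T$ be its tangent cone at $0$, a sector of angle in $(0,\pi]$, and let $v_0$ be a blow-up of $v$ at $0$. Then $v_0=0$ on $T$, and $\partial T\subset\Gamma(v_0)$ by the convergence of free boundaries. By Lemma \ref{l:half}, $v_0$ agrees with a half-space solution on the closed half-plane exterior to each edge of $T$. The two formulas are compatible only if $T$ is a half-plane. Then $v_0$ is a half-space solution, which is also excluded. Hence $K_1=\{0\}$.
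\end{proof}

\section{Counting nodal domains}\label{s:nodal}

In this section $n=2$. We begin with the idea. By minimality, a derivative $\partial_eu$ has no compactly contained nodal domain. Each crossing of its nodal lines therefore forces an additional sign change on a surrounding circle. If a blow-up of $u$ had a crossing, then $u$ would have approximate crossings at infinitely many scales. These turn out to be as good as exact ones, and yet a suitable circle carries only finitely many sign changes. So blow-ups have no crossings. This means that their function $P$ has no saddle points, and it follows that a point component of their contact set is isolated. Finally we transfer this information back to $u$.

To avoid linearizing at the free boundary we work with the differences
\[
d=d_{\tau,e}=u-u(\cdot-\tau e).
\]

\begin{definition}
Let $k\ge2$. A closed disc $B=\overline{B_\rho(x)}$ is an \emph{$(\epsilon,k)$-cross} for $d$ if there are $A>0$ and a complex number $\omega$ with $|\omega|=1$ such that
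\[
\big\|A^{-1}d(x+\rho y)-\operatorname{Re}\big(\omega(y_1+iy_2)^k\big)\big\|_{C^1(\overline{B_1})}\le\epsilon,
\]
$u>4A$ in $B$, and $\rho^2|f'|\le1$ a.e.\ on $[\min_Bu-4A,\ \max_Bu+4A]$.
\end{definition}

\begin{lemma}\label{l:cut}
For each $k\ge2$ there is an $\epsilon_k>0$ with the following property. Let $G$ be a $C^1$ Jordan domain, and let $u$ and $u(\cdot-\tau e)$ be minimizers near $\overline G$. If $G$ contains $N\ge1$ disjoint $(\epsilon_k,k)$-crosses, then $\{d>0\}\cap\partial G$ has more than $N$ components.
\end{lemma}

\begin{proof}
Denote the crosses by $B_j$, with radii $\rho_j$ and amplitudes $A_j$. Let $B_j'$ be the concentric closed disc of radius $\delta\rho_j$, where $\delta=\delta(k)$ will be small. We take $\epsilon_k\le\delta$ so small that the zero set of $d$ in $B_j\setminus B_j'$ consists of $2k$ arcs which are $C^1$ close to rays. They cut this annulus into $2k$ \emph{sectors}, on which $d$ has alternating signs.

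We claim that if a component $S$ of $\{d\ne0\}\cap G\setminus\bigcup B_j'$ contains a sector, then $\overline S$ meets $\{d\ne0\}\cap\partial G$. Suppose not, and let $I$ be the set of $j$ for which $S$ contains a sector of $B_j$. Choose $0\le\zeta\le1$ which vanishes on each $B_j'$, equals one outside the doubled discs $2B_j'$, and has $|\nabla\zeta|\le C/(\delta\rho_j)$ in $2B_j'$. Then $\varphi=\zeta d\chi_S$ is Lipschitz and supported in $\overline G$. The functions
\[
z=u-\varphi,\qquad \tilde z=u(\cdot-\tau e)+\varphi
\]
are nonnegative. Outside $\bigcup_{j\in I}2B_j'$ the pair $(z,\tilde z)$ is a permutation of $(u,u(\cdot-\tau e))$. In $2B_j'$ the sum of the two energy densities changes by at most
\[
|\nabla\varphi|^2+|\nabla d||\nabla\varphi|+\rho_j^{-2}d^2\le C_kA_j^2\rho_j^{-2},
\]
since $|d|\le C_k\delta A_j$ there. As $u(\cdot-\tau e)$ is a minimizer, we deduce that
\begin{equation}\label{e:cost}
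J(z)\le J(u)+C_k\delta^2\sum_{j\in I}A_j^2 .
\end{equation}

For $j\in I$, take a nodal arc in $B_j$ which bounds a sector of $S$. Away from $2B_j'$, the function $z$ solves the equation on both sides of this arc, and its normal derivative jumps by $|\nabla d|$. Let $0\le\xi\le1$ be a bump function of radius $c_k\rho_j$, centered on the arc at distance $\rho_j/2$ from the center of $B_j$. Then
\[
\Big|\int\nabla z\cdot\nabla\xi+f(z)\xi\Big|\ge c_kA_j .
\]
Adding $\pm tA_j\xi$ to $z$, with the right sign and $0<t<1$, thus changes the energy by at most $(-c_kt+C_kt^2)A_j^2$. Doing this for each $j\in I$, with $t=t(k)$ small, lowers $J(z)$ by $c_k\sum_IA_j^2$. For small $\delta$, this and \eqref{e:cost} contradict the minimality of $u$. The claim is proved.

In each $B_j$ choose two positive sectors and join them by a chord of $B_j'$. By the claim we can continue the chord at both ends, within $\{d>0\}\setminus\bigcup B_i'$, up to $\partial G$. This defines a multigraph with $N$ edges, whose vertices are the components of $\{d>0\}\cap\partial G$. If there are at most $N$ vertices, it has a cycle. The cycle gives a closed curve $\ell\subset\overline G$ which lies in $\{d>0\}\cup\bigcup B_i'$ and passes through some $B_j'$ exactly once, along its chord.

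The winding numbers of $\ell$ about two negative sectors on opposite sides of this chord differ by one. By the claim, however, each of these sectors is joined to the exterior of $G$ by a path which misses $\ell$. Both winding numbers are therefore zero, a contradiction.
\end{proof}

\begin{lemma}\label{l:circle}
Let $u$ be normalized. For all but countably many unit vectors $e$ there is an $R\in(0,1)$ such that the number of components of $\{d_{\tau,e}>0\}\cap\partial B_R$ stays bounded as $\tau\to0^+$.
\end{lemma}

\begin{proof}
After discarding countably many $e$, we may assume that $\partial_eu$ does not vanish identically on any component of $\{u>0\}$. We may also assume that the normal $\nu$ of Proposition \ref{p:ae} satisfies $\nu\cdot e\ne0$ a.e.\ on $\Gamma(u)\cap B_1$.

Locally in $\{u>0\}$ we have $|\Delta\partial_eu|\le C'|\partial_eu|$. By the theorem of Hartman and Wintner \cite{HW}, a nontrivial solution of such an inequality is asymptotic at each of its zeros, together with its gradient, to a nonzero homogeneous harmonic polynomial. So the nodal set of $\partial_eu$ in $\{u>0\}$ is a $C^1$ curve outside a discrete set. By the coarea formula, almost every $R$ has the following properties.
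\begin{itemize}
\item The restriction of $\partial_eu$ to $\partial B_R\cap\{u>0\}$ has only simple zeros.
\item The set $\Gamma(u)\cap\partial B_R$ is finite. At each of its points the conclusion of Proposition \ref{p:ae} holds, with $p=\nu\cdot e\ne0$ and $a=\nu\cdot T\ne0$, where $T$ is the unit tangent of the circle.
\end{itemize}

Near a point of $\Gamma(u)\cap\partial B_R$, parametrize the circle by arclength $s$, oriented so that $a>0$. The sign of $d$ is that of $w-w(\cdot-\tau e)$. Fix $L$ large and then $s_1$ small.

Suppose first that the limit of the rescalings of $w$ is $|y\cdot\nu|$. The convergence is $C^1$ away from $\{y\cdot\nu=0\}$, so $d$ has the sign of $ps$ for $L\tau\le|s|\le s_1$. For $s=\tau t$ with $|t|\le L$, the difference divided by $\tau$ tends uniformly to $|at|-|at-p|$. This function has a single zero, which is simple, and the convergence is $C^1$ near it. So $d$ has exactly one zero in $|s|\le s_1$.

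Suppose next that the limit is $(y\cdot\nu)_+$. On the circle $u=0$ for $-s_1\le s\le0$, and $u>0$ for $0<s\le s_1$. Again $d$ has the sign of $p$ for $L\tau\le s\le s_1$, and at scale $\tau$ the limit is $(at)_+-(at-p)_+$. If $p<0$, it follows that $d\le0$ throughout. If $p>0$, then $u(\cdot-\tau e)=0$ for $0\le at\le p/2$, and so $d>0$ exactly for $s>0$.

The rest of the circle consists of finitely many closed arcs. On those in $\{u=0\}$ we have $d\le0$. On the others $d/\tau\to\partial_eu$ in $C^1$, and $\partial_eu$ has finitely many zeros, all simple.
\end{proof}

We say that a minimizer $v$ has a \emph{crossing} at $x$ if $v(x)>0$ and, for some unit vector $e$, both $\partial_ev$ and $\nabla\partial_ev$ vanish at $x$.

\begin{lemma}\label{l:nocross}
Let $v$ be a blow-up of $u$ at $0\in\Gamma(u)$. Let $G$ be a bounded domain with $0\in G$ and $\partial G\subset\{v>0\}$. Then $v$ has no crossings in $\overline G$.
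\end{lemma}

\begin{proof}
Suppose that $x\in\overline G$ is a crossing, with direction $e_0$. If $\partial_{e_0}v$ vanished near $x$, it would vanish on the component $U$ of $\{v>0\}$ containing $x$. Then $\partial U$ would consist of lines contained in $\{v=0\}$. These lines miss $\partial G$, and hence $\overline G$. So $G\subset U$, contrary to $v(0)=0$.

By \cite{HW}, $\partial_{e_0}v$ is therefore asymptotic at $x$ to a harmonic polynomial of some degree $k\ge2$. Fix $\rho$ so small that a positive multiple of $\partial_{e_0}v(x+\rho y)$ is within $\epsilon_k/4$ of $\operatorname{Re}(\omega(y_1+iy_2)^k)$ in $C^1(\overline{B_1})$. Write $v=\lim u_{r_j}$. By \eqref{e:class} we may also assume that $\rho^2|f_{r_j}'|\le1$, for all $j$, on a fixed neighborhood of the range of $v$ in $\overline{B_\rho(x)}$.

Choose $e$ close to $e_0$, and $R$, as in Lemma \ref{l:circle}. For large $j$ the approximation holds for $\partial_eu_{r_j}$ with error $\epsilon_k/2$. Given $N$, select $N$ such indices for which the discs $r_j\overline{B_\rho(x)}$ are disjoint and contained in $B_R$. For all small $\tau$ these discs are $(\epsilon_k,k)$-crosses for $d_{\tau,e}$. Since $N$ is arbitrary, Lemmas \ref{l:cut} and \ref{l:circle} contradict each other.
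\end{proof}

\begin{lemma}\label{l:P}
Let $v$ be a minimizer without crossings near $0\in\Gamma(v)$. Suppose that there are arbitrarily small $C^1$ domains $G\ni0$ with $P>0$ on $\partial G$. Then $0$ is an isolated zero of $v$. Moreover, $0$ is enclosed by a $C^1$ Jordan curve $\Sigma$ on which $P>0$ and $\nabla v\ne0$, and such that $\nabla v/|\nabla v|:\Sigma\to S^1$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
Where $\nabla v\ne0$, write $\nabla v=|\nabla v|(\cos\theta,\sin\theta)$. The equation gives
\begin{equation}\label{e:conj}
\nabla P=2(\Delta v\,I-D^2v)\nabla v=2|\nabla v|^2(\partial_2\theta,-\partial_1\theta).
\end{equation}
Thus $\nabla P=0$ at such a point only if $D^2v\,e=0$ for $e\perp\nabla v$, which would be a crossing. At a critical point $x_1$ of $v$ in $\{v>0\}$ the Hessian is invertible, and
\[
P(x)=P(x_1)+\det D^2v(x_1)\,|x-x_1|^2+o(|x-x_1|^2).
\]
So near the origin the critical points of $P$ in $\{v>0\}$ are those of $v$. They are isolated strict local extrema of $P$, and $P=2F(v)>0$ at each of them. Fix one of the small domains $G$. By considering the minimum of $P$ on $\overline G$, we see that $P>0$ in $\overline G\cap\{v>0\}$.

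We use the following mountain pass principle. Let $x,y\in\overline G$, and let $l$ be the least number such that $x$ and $y$ lie in one component of $\{P\le l\}\cap\overline G$. It exists because a nested intersection of compact connected sets is connected. We claim that
\begin{equation}\label{e:mp}
0<l<\min_{\partial G}P\quad\Longrightarrow\quad l=\max\{P(x),P(y)\}.
\end{equation}
Otherwise let $W$ be the component of $\{P<l\}$ containing $x$. Each point of $\partial W$ is a regular point or a strict maximum of $P$. It therefore has a neighborhood in which $\{P<l\}$ is connected and dense in $\{P\le l\}$. Hence $\overline W$ is open and closed in $\{P\le l\}$, and so $y\in W$. A path in $W$ from $x$ to $y$ then contradicts the choice of $l$. The same proof applies to superlevel sets.

Since $v>0$ on the boundaries of arbitrarily small neighborhoods of $0$, no other point is joined to $0$ within $\{P\le0\}=\{v=0\}$. If $y\ne0$ were a zero of $v$ close to $0$, then $x=0$ and $y$ would violate \eqref{e:mp}. So $0$ is an isolated zero, and we may replace $G$ by a disc whose closure contains no other zero.

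Let $t>0$ be a small regular value of $P$. The set $\{P<t\}$ lies in a small disc about $0$, so it is connected by \eqref{e:mp}. The set $\{P>t\}\cap\overline G$ is connected by the superlevel version, because $\overline G\setminus\{0\}$ is path connected. Therefore $\Sigma=\{P=t\}$ is a single Jordan curve, and it bounds $\{P<t\}$. As this holds for every small regular value, $P$ has no strict local extremum with a small positive value. Thus $0$ is the only zero of $\nabla v$ on or inside $\Sigma$.

The gradient of a $C^1$ function has index one at an isolated critical point which is a local minimum \cite{Am}. So $\nabla v/|\nabla v|$ has degree one on $\Sigma$. By \eqref{e:conj} its tangential derivative does not vanish, and hence it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tri}]
We may assume that $x_0=0$ and that $u$ is normalized. Suppose that no blow-up at $0$ is a half-space solution, and that some blow-up $v=\lim u_{r_j}$ is not a wedge. We show that $0$ is an isolated zero of $u$.

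By Proposition \ref{p:global}, $\{0\}$ is a component of the compact set $\{v=0\}\cap\overline{B_1}$. So there are arbitrarily small smooth domains $G\ni0$ with $\partial G\subset\{v>0\}$. By Lemma \ref{l:nocross}, $v$ has no crossings in $\overline G$. Since $v$ is global, its function $P$ is nonnegative. A zero of $P$ on $\partial G$ would be a critical point of $P$ with $\nabla v\ne0$, and hence a crossing. Thus Lemma \ref{l:P} applies to $v$ and provides a curve $\Sigma$.

Near $\Sigma$ the convergence $u_{r_j}\to v$ is $C^2$. For large $j$, therefore, the function $P$ of $u$ is positive on $\Sigma_j=r_j\Sigma$, and $\nabla u/|\nabla u|:\Sigma_j\to S^1$ is a diffeomorphism. Fix such a $j$. Every derivative $\partial_eu$ has exactly two zeros on $\Sigma_j$, both simple. Hence $\{d_{\tau,e}>0\}\cap\Sigma_j$ is a single arc for small $\tau$.

Suppose that $u$ had a crossing inside $\Sigma_j$, with direction $e$. Since $u$ is subharmonic, the component of $\{u>0\}$ containing it meets $\Sigma_j$, and so contains $\Sigma_j$. Thus $\partial_eu\not\equiv0$ on that component. By \cite{HW}, a small disc about the crossing is an $(\epsilon_k,k)$-cross for some $k$ and all small $\tau$. This contradicts Lemma \ref{l:cut} with $N=1$. So $u$ has no crossings near $0$. Lemma \ref{l:P}, applied to $u$ and the domains bounded by the curves $\Sigma_i$, shows that $0$ is an isolated zero.

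We have proved that every free boundary point has a half-space blow-up, or satisfies (ii) or (iii). The three cases exclude one another, since near a regular point the contact set is a Lipschitz subgraph. In particular every regular point has a half-space blow-up. By Theorem \ref{t:aks}, for every $\delta>0$ it has a neighborhood in which $\Gamma(u)$ is a graph with Lipschitz constant $\delta$. Hence the regular set is $C^1$. Its smoothness for $\gamma_1>-1/3$ is part of Theorem \ref{t:aks}. In cases (ii) and (iii) the contact set has density zero.
\end{proof}

\section{Nonincreasing nonlinearities}\label{s:concave}

Until the final subsection, $f\in\cF$ is nonincreasing and $u$ is normalized. The function $g=h''=f\circ h$ is nonincreasing, so $h_r(t)\ge t^2$ for $t\le1$, and $g_r=h_r''\ge c$ on $(0,10]$. We use the nonnegative measures
\[
\Lambda=-d\log g,\qquad \lambda_r=-dg_r
\]
on $(0,\infty)$. Note that $f$ is unbounded exactly when $\Lambda((0,1])=\infty$, and slowly varying exactly when $\Lambda([r,2r])\to0$ as $r\to0$.

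\begin{lemma}\label{l:isolated}
If $n=2$ and $f$ is unbounded, then $0$ is not an isolated zero of $u$.
\end{lemma}

\begin{proof}
Suppose that $u>0$ in $B_{2\rho}\setminus\{0\}$. Since $\Delta u>0$ there, $\nabla u\ne0$ a.e., and $f'(u)$ is defined a.e. The second variation gives $\int|f'(u)|\psi^2\le\int|\nabla\psi|^2$ for $\psi\in C_c^1(B_{2\rho}\setminus\{0\})$. A point has zero capacity, so $|f'(u)|$ is integrable on $B_\rho$.

On the other hand, along each ray $w\le2r$ and $|\partial_rw|\le2$. With $t_0=\min_{\partial B_\rho}w$, \eqref{e:h} gives
\[
\int_0^\rho|f'(u)|\,r\,dr\ge\frac14\int_0^{t_0}|f'(h(t))|\,t\,dt\ge c\Lambda((0,t_0])=\infty .\qedhere
\]
\end{proof}

\subsection{Solutions close to a wedge}

We measure the distance from the wedges by
\[
\phi_{r,e}=u_r-h_r(|x\cdot e|),\qquad m(r)=\min_{|e|=1}\int_{B_1}|\phi_{r,e}| .
\]
The first lemma is the only place in this subsection where we compare energies.

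\begin{lemma}\label{l:lift}
There is an $s_1>0$ such that if $0<s\le s_1$, $r\le1$ and $m(r)\le s^6$, then $\Lambda([sr,2sr])\le Cs$.
\end{lemma}

\begin{proof}
We may take $r=1$, with optimal direction $e_n$. Chebyshev's inequality gives
\[
|\{u=0\}\cap B_1|\le Cs^2,\qquad |\{|x_n|<s/2,\ w\ge s\}\cap B_1|\le Cs^4 .
\]
Hence $E=\{0<w<s\}\cap B_{1/2}$ has measure at least $cs$. Let $a=h(4s)$, and let $\zeta\in C_c^\infty(B_1;[0,1])$ equal one on $B_{1/2}$. Comparing $u$ with $u+a\zeta$ and using the equation from Lemma \ref{l:measure}, we get
\[
\int_{\{u>0\}}\big[F(u)+f(u)a\zeta-F(u+a\zeta)\big]\le Ca^2+Cs^2F(a)\le Cas^2g(2s).
\]
The integrand is nonnegative because $F$ is concave. On $E$ it is at least $\frac a2(g(s)-g(2s))$, since $h(2s)\le a/2$. Thus $g(s)\le(1+Cs)g(2s)$.
\end{proof}

The next lemma shows that $\phi_{r,e}$ is almost superharmonic, and almost harmonic away from the hyperplane. For $\e>0$ put
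\[
E_\e(r)=\int_0^2\min\{s,\e\}\,d\lambda_r(s).
\]

\begin{lemma}\label{l:source}
Let $\phi=\phi_{r,e_n}$. Suppose that $\int_{B_4}|\phi|\le\e$ and $r\le\e$, with $\e$ small. Then $w_r\ge|x_n|-C\e$ in $B_1$, and
\[
\int_{B_1}(\Delta\phi)_++\int_{B_1\cap\{u_r>0\}}x_n^2\,(\Delta\phi)_-\le CE_\e(r).
\]
\end{lemma}

\begin{proof}
The function $\phi$ is Lipschitz and small in $L^1$, and hence uniformly small. So $|\Delta\phi|\le C|\phi|$ in $B_3\cap\{|x_n|>1/2\}$. Interior estimates give $|\phi|\le C\e$ on $\{|x'|\le1,\ |x_n|=1\}$. Since $|\nabla w_r|\le1+C\e$ by \eqref{e:lip}, the lower bound for $w_r$ follows.

We have $\Delta\phi=g_r(w_r)\chi_{\{w_r>0\}}-g_r(|x_n|)$. Therefore
\[
\int_{B_1}(\Delta\phi)_+=\int_0^1\big|\{0<w_r<s<|x_n|\}\cap B_1\big|\,d\lambda_r(s).
\]
The measure in the integrand is at most $Cs$ by \eqref{e:measure}, and at most $C\e$ by the lower bound for $w_r$.

Similarly, for the second integral it suffices to show that
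\begin{equation}\label{e:layer}
\int_{B_1\cap\{|x_n|<s<w_r\}}x_n^2\le C\min\{s,\e\}\qquad\text{for }0<s\le2 .
\end{equation}
The bound by $Cs$ is clear. Consider a vertical half-line $\{x'\}\times[0,\infty)$ which meets the set of integration. Let $t$ be the infimum of the heights at which it does, and put $l=s-t$. This half-line contributes at most $ls^2$. If $l\ge C\e$ with $C$ large, the gradient bound gives $w_r(x',y)\ge y+l/2$ for $0\le y\le t+l/8$, and in particular for $0\le y\le s/8$. There $\phi\ge cly$. In all cases, therefore,
\[
ls^2\le C\e+C\int_0^1|\phi(x',y)|\,dy .
\]
Integrating in $x'$, and treating $x_n<0$ in the same way, gives \eqref{e:layer}.
\end{proof}

Fix a smooth function $\chi\ge0$ on $[0,\infty)$ which is positive exactly on $(1/2,1)$, and put $\eta(t)=\int_t^\infty s\chi(s)\,ds$. We regard both as radial functions on $\R^n$. Define
\[
q_e=|x|^2-n(x\cdot e)^2,\qquad M_e(r)=\int\phi_{r,e}\,q_e\chi,\qquad M(r)=\min_{|e|=1}M_e(r).
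\]
Since $\Delta(q_e\eta)=-q_e\,((n+4)\chi+|x|\chi')$, integration by parts gives
\begin{equation}\label{e:Mprime}
rM_e'(r)=\int q_e\eta\,\Delta\phi_{r,e}+(2-h_r'(1))M_e(r),\qquad
2-h_r'(1)=\int_0^1s(1-s)\,d\lambda_r(s).
\end{equation}
The integral $\int h_r(|x\cdot e|)q_e\chi$ does not depend on $e$. So if $\int_{B_1}|\phi_{r,e_0}|\le\e$ and $e$ makes an angle $\vartheta$ with $e_0$, then $M_e-M_{e_0}\ge c\sin^2\vartheta-C\e|\sin\vartheta|$. Consequently,
\begin{equation}\label{e:direction}
|M(r)-M_{e_0}(r)|\le C\e^2,\quad\text{and every minimizing $e$ is within $C\e$ of $\pm e_0$.}
\end{equation}
In particular $|M|\le Cm$.

\begin{lemma}\label{l:poly}
If $f$ is slowly varying and $0\in\Sing(u)$, then every blow-up at $0$ is a nonnegative quadratic form with Laplacian $2$.
\end{lemma}

\begin{proof}
A blow-up $v$ solves $\Delta v=2\chi_{\{v>0\}}$ in $\R^n$ and has quadratic growth. By \cite{C98} it is convex, and if its contact set has interior, then it has a half-space blow-up at $0$. This is excluded, so $\Delta v=2$ in $\R^n$. Liouville's theorem concludes the proof.
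\end{proof}

\begin{proposition}\label{p:nowedge}
If $f$ is unbounded and slowly varying, and $0\in\Sing(u)$, then $\liminf_{r\to0}m(r)>0$.
\end{proposition}

\begin{proof}
Suppose that $\liminf m=0$. We will find an interval of radii over which $M$ increases by a definite factor, and then show from \eqref{e:Mprime} that this is impossible. Since $f$ is slowly varying, for small $r$ we have
\begin{equation}\label{e:potter}
g_r(s)\le Cs^{-1/100}\qquad(0<s\le2).
\end{equation}

\emph{Step 1: choice of scales.} For every large $k$ there are radii $r_k'\le r_k/k$ such that $\e_k=m(r_k)$ satisfies $kr_k\le\e_k\le1/k$, and
\begin{gather}
m\le2\e_k\ \text{ on }[r_k',kr_k],\qquad m(r_k')\le\e_k/k,\label{e:sel1}\\
\Lambda([\rho,2\rho])\le\e_k^{1/13}\quad\text{for all }\rho\le kr_k.\label{e:sel2}
\end{gather}

Assume first that $\limsup m>0$. By Lemma \ref{l:poly}, $m(\rho r)-m(r)\to0$ as $r\to0$, uniformly for $1/k\le\rho\le k$. Take a radius at which $m>1/k$, and a smaller radius $r_k'$ with $m(r_k')\le1/k^2$. Let $r_k$ be the first radius above $r_k'$ at which $m=1/k$. All the requirements hold if the initial radius is small enough.

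Assume now that $m\to0$. Fix $0<\delta\le1/2$ with $k^\delta\le2$. The function $m(\rho)\rho^{-\delta}$ is unbounded. Indeed, otherwise Lemma \ref{l:lift} would bound $\Lambda([t,2t])$ by a positive power of $t$, and $f$ would be bounded. Let $r$ maximize $m(\rho)\max\{\rho,\rho_0\}^{-\delta}$ over $(0,1]$, and put $\e=m(r)$. As $\rho_0\to0$ the maximum tends to infinity. So $r\to0$, $\e\to0$, and eventually $\e\ge\sqrt r$. Moreover
\[
m(\rho)\le\e\max\{1,(\rho/r)^\delta\}\qquad\text{for }\rho\le1 .
\]
In particular $m\le\e^{1/2}$ on $(0,r/\e]$. Lemma \ref{l:lift} with $s=\e^{1/12}$ gives $\Lambda([\rho,2\rho])\le C\e^{1/12}$ for $\rho\le\e^{-11/12}r$. We may thus take $r_k=r$, with $\rho_0$ small, and any sufficiently small $r_k'$.

\emph{Step 2: the second blow-up.} Rotate so that $e_n$ is optimal for $m(r_k)$, and put $\psi_k=\phi_{r_k,e_n}/\e_k$ and $q=q_{e_n}$. The $L^1$ distance between two wedges is comparable to the angle between their hyperplanes. So by \eqref{e:sel1} the optimal direction at scale $\rho r_k$ is within $C_\rho\e_k$ of $\pm e_n$, and $\psi_k$ is bounded in $L^1_{\rm loc}(\R^n)$.

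By \eqref{e:potter} and \eqref{e:sel2}, for $r\le kr_k/2$ we have
\[
E_{\e_k}(r)\le C\e_k^{99/100+1/13}=o(\e_k).
\]
Lemma \ref{l:source}, applied at the scales $\rho r_k$, shows that $(\Delta\psi_k)_+\to0$ in $L^1_{\rm loc}(\R^n)$, and that $\Delta\psi_k\to0$ in $L^1_{\rm loc}(\{x_n\ne0\})$. Hence $\Delta\psi_k$ is bounded in $L^1_{\rm loc}$, and a subsequence converges strongly in $W^{1,1}_{\rm loc}$ to a function $\psi$. Since $\psi_k\ge0$ on $\{x_n=0\}$,
\begin{equation}\label{e:limit}
\text{$\psi$ is superharmonic, is harmonic off $\{x_n=0\}$, and has nonnegative trace there.}
\end{equation}

Infinitesimal rotations of the wedge $x_n^2$ are the functions $x_n\,\xi\cdot x'$. Therefore
\[
\min_{\xi\in\R^{n-1}}\rho^{-n-2}\int_{B_\rho}|\psi-x_n\,\xi\cdot x'|=\lim_{k\to\infty}\frac{m(\rho r_k)}{\e_k}\le2\qquad\text{for all }\rho>0,
\]
and the value at $\rho=1$ is one. The odd part of $\psi$ in $x_n$ is harmonic in $\R^n$, and these bounds force it to have the form $x_n\,\xi\cdot x'$. Subtracting it does not affect \eqref{e:limit} or the function
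\[
M_\psi(\rho):=\rho^{-2}\int\psi(\rho x)\,q\chi\,dx=\lim_{k\to\infty}\frac{M(\rho r_k)}{\e_k},
\]
where the last equality comes from \eqref{e:direction}. So we may assume that $\psi$ is even, that $\psi\not\equiv0$, and that $\int_{B_\rho}|\psi|\le2\rho^{n+2}$ for all $\rho$.

Since $q=|x|^2$ on $\{x_n=0\}$, the computation in \eqref{e:Mprime} shows that the bounded function $M_\psi$ is nonincreasing. If it is constant, then $\psi$ is harmonic away from the origin, and by the growth bound it is a harmonic quadratic form. In that case $M_\psi$ is a positive multiple of $\Delta_{x'}\psi$. As $\psi$ is even and nonnegative on $\{x_n=0\}$, this number is nonnegative, and vanishes only if $\psi\equiv0$.

Applying this observation to a limit of $\rho^{-2}\psi(\rho\,\cdot)$ as $\rho\to\infty$, we get $M_\psi\ge0$. Applying it to $\psi$ itself, we get $M_\psi\not\equiv0$. Hence $M_\psi(\rho)=3c_0>0$ for some $\rho\le1$. Since $|M(r_k')|\le C\e_k/k$, for large $k$ there is an interval $[a_k,b_k]\subset[r_k',r_k]$ with
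\begin{equation}\label{e:gap}
M\ge c_0\e_k\ \text{ on }[a_k,b_k],\qquad M(b_k)-M(a_k)\ge c_0\e_k .
\end{equation}
From now on we omit the index $k$, and constants may depend on $c_0$.

\emph{Step 3: a lower bound for the source.} For $r\in[a,b]$, rotate so that $e_n$ attains the minimum in $M(r)$, and write $\phi=\phi_{r,e_n}$. By \eqref{e:direction} and \eqref{e:sel1}, $\int_{B_4}|\phi|\le C\e$. Put $s_0=\e^{19/20}$. We claim that for large $k$
\begin{equation}\label{e:gain}
S(r):=\int|x|^2\eta\,(\Delta\phi)_-\ge c\,s_0\,\Lambda([s_0r,2s_0r]).
\end{equation}

Otherwise the ratio of the two sides tends to zero along a sequence. Then $S(r)=o(\e)$ by \eqref{e:sel2}. As in Step 2, a subsequence of $\phi/\e$ converges in $W^{1,1}_{\rm loc}(B_1)$ to a function $\tilde\psi$ satisfying \eqref{e:limit}. Now $\tilde\psi$ is harmonic in $B_1\setminus\{0\}$.

On the set $\{|x_n|<s_0,\ w_r>2s_0\}$ we have $(\Delta\phi)_-\ge c\Lambda([s_0r,2s_0r])$. So this set meets each compact subset of $B_1\setminus\{0\}$ in measure $o(s_0)$. On the rest of the strip $\{|x_n|<s_0\}$ we have $\phi\le h_r(2s_0)=o(\e)$, by \eqref{e:potter}. Strong $W^{1,1}$ convergence implies that the mean of $|\phi(x)/\e-\tilde\psi(x',0)|$ over the strip tends locally to zero. Hence the trace of $\tilde\psi$ vanishes.

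It follows that $\tilde\psi$ has no pole at the origin, and so it is harmonic and odd in $x_n$. Thus $\int\tilde\psi q\chi=0$, which contradicts \eqref{e:gap}. This proves \eqref{e:gain}.

\emph{Step 4: integration over the scales.} The function $M$ is locally Lipschitz, and for a.e.\ $r$ its derivative is given by \eqref{e:Mprime} with a minimizing direction. On $\{u_r=0\}\cap B_1$ we have $|x_n|\le C\e$ and $\Delta\phi=-g_r(|x_n|)$. On that set $nx_n^2\le|x|^2/2$ outside $B_{C\e}$, while $x_n^2g_r(|x_n|)\le C|x|$ by \eqref{e:potter}. So \eqref{e:Mprime} and Lemma \ref{l:source} give
\begin{equation}\label{e:diffineq}
rM'(r)\le-\tfrac12S(r)+CE_\e(r)+C\int_{\{u_r=0\}\cap B_{C\e}}|x| .
\end{equation}

Let $\kappa(r)=|\{u_r=0\}\cap B_{1/2}\setminus B_{1/4}|$. This function is bounded, and $\kappa\le CS$ on $[a,b]$. The last term of \eqref{e:diffineq} is at most $C\int_0^{C\e}s^n\kappa(sr)\,ds$. Its integral over $[a,b]$ with respect to $dr/r$ is therefore at most
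\[
C\int_0^{C\e}s^n\Big(\int_a^bS\,\frac{dr}r+|\log s|\Big)ds\le\frac14\int_a^bS\,\frac{dr}r+o(\e).
\]

Put $\Theta=\Lambda([a,b])$. By \eqref{e:sel2},
\[
|\Lambda([sa,sb])-\Theta|\le C\e^{1/13}(1+|\log s|)\qquad\text{for }0<s\le2 .
\]
Fubini's theorem, with \eqref{e:potter} and \eqref{e:gain}, now yields
\begin{align*}
\int_a^bE_\e\,\frac{dr}r&\le C\int_0^2\min\{s,\e\}\,s^{-1/100}\Lambda([sa,sb])\,\frac{ds}s\le C\e^{99/100}\,\Theta+o(\e),\\
\int_a^bS\,\frac{dr}r&\ge cs_0\int_{s_0}^{2s_0}\Lambda([sa,sb])\,\frac{ds}s\ge c\,\e^{19/20}\,\Theta-o(\e).
\end{align*}
Integrating \eqref{e:diffineq}, we conclude that
\[
M(b)-M(a)\le\big(C\e^{99/100}-c\,\e^{19/20}\big)\Theta+o(\e)\le o(\e).
\]
This contradicts \eqref{e:gap}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:full} and \ref{t:high}}

\begin{proof}[Proof of Theorem \ref{t:high}]
Part (a) was proved in Section \ref{s:rect}.

(b) Suppose first that $f$ itself is nonincreasing and unbounded. At a wedge point $m(r)\to0$, so $f$ is slowly varying by Lemma \ref{l:lift}. This contradicts Proposition \ref{p:nowedge}. Now suppose that a blow-up $\lim f_{r_j}$ is nonincreasing and unbounded. Blowing up at a wedge point along a subsequence of $r_j$ gives a wedge which is a minimizer for that nonlinearity. This is impossible by the first case.

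(c) Since $\gamma_2<0$, we have $\Lambda([t,2t])\ge c$ for all $t$. By Lemma \ref{l:lift}, no minimizer agrees with a wedge near a point of its hyperplane. We claim that every normalized minimizer with $0\in\Sing(u)$ satisfies
\begin{equation}\label{e:quantum}
\int_{B_1\cap\{w>c\}}\frac{|Q|}w\ge c .
\end{equation}
Otherwise a limit of such minimizers has $Q=0$ in $B_1\cap\{w>0\}$, and its function $w$ is affine with unit slope on each component. Near the origin this limit is a wedge or a half-space solution. The first is impossible. The second would make the origin a regular point of the approximating minimizers. This proves \eqref{e:quantum}.

Let $N_j$ be the largest number of $2^{-j}$-separated points in $\Sing(u)\cap B_1$. We apply \eqref{e:quantum} at scale $2^{-j}$ around these points. The regions of integration lie in $\{c2^{-j}<w<2^{1-j}\}$, so together they have bounded overlap. By \eqref{e:measure},
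\[
\sum_{j\ge1}N_j2^{-j(n-1)}\le C .
\]
Thus $N_j2^{-j(n-1)}\le1/4$ for some $j\le j_0(n,\gamma_1,\gamma_2)$. With $\beta=1/j_0$, the set $\Sing(u)\cap B_1$ is covered by balls centered on it whose radii satisfy $\sum r_i^{n-1-\beta}\le1/2$. Repeating this inside each ball gives $\cH^{n-1-\beta}(\Sing(u)\cap B_1)=0$.

(d) A quadratic form of rank one with Laplacian $2$ is a wedge. So the first assertion follows from Lemma \ref{l:poly} and Proposition \ref{p:nowedge}. For the second we use Federer's argument. If $\cH^s(\Sing(u))>0$ for some $s>n-2$, then at some singular point the content $\cH^s_\infty$ of $\Sing(u)$ has positive upper density. This content is upper semicontinuous under Hausdorff convergence of compact sets. Hence some blow-up there has a zero set of positive $\cH^s$ measure. But that zero set is a subspace of dimension at most $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
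If $f$ is nonincreasing and unbounded, then Lemma \ref{l:isolated} and Theorem \ref{t:high}(b) exclude cases (ii) and (iii) of Theorem \ref{t:tri}. Every free boundary point then has a half-space blow-up.

If instead a blow-up $\lim f_{r_j}$ is nonincreasing and unbounded, we apply the first case to a subsequential limit of $u_{x_0,r_j}$. That limit has a half-space blow-up at the origin, which is also a blow-up of $u$ at $x_0$. So $x_0$ is regular.

Finally, let $\gamma_2<0$ and let $u\not\equiv0$ be a minimizer in $\R^2$, say with $u(0)>0$. A limit of $u_R$ as $R\to\infty$ is a global minimizer, and by \eqref{e:nondeg} the origin lies on its free boundary. This limit has a half-space blow-up. By a diagonal argument, $u_{R_j}$ converges to a half-space solution with some normal $e$, for a sequence $R_j\to\infty$. Theorem \ref{t:aks} gives $\partial_\nu u\ge0$ in $\R^2$ whenever $\nu\cdot e>0$. Hence $u$ is a nondecreasing function of $x\cdot e$. It vanishes somewhere, so it is a translate of $h(x\cdot e)$.
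\end{proof}

\end{document}
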